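\documentclass[reqno]{amsart}
\usepackage{amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\L}{\mathcal L}
\newcommand{\HH}{\mathbb H^2}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A short proof of the Luo--Tan dilogarithm identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Tan expressed the volume of the unit tangent bundle of a closed hyperbolic surface as a sum of dilogarithms over its embedded 3-holed spheres and 1-holed tori. We give a short proof, in which all the summands come from one lemma on the first loop of a geodesic and one elementary integral.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
The identities of McShane \cite{Mc}, Mirzakhani \cite{Mi} and Bridgeman \cite{Br} require a hyperbolic surface to have a cusp or a boundary. In \cite{LT}, Luo and Tan found one that holds on every closed surface. They decompose the unit tangent bundle, and most of their work goes into finding the volumes of the pieces. The survey \cite{BT} singles out this computation as the most involved among the identities it treats. Hu and Tan \cite{HT} adapted the argument to small surfaces, and Doan, Parlier and Tan \cite{DPT} studied the summands, but we know of no second proof. The purpose of this paper is to replace the computation by a much shorter one.

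All surfaces are oriented. As in \cite{LT}, a \emph{simple} subsurface is an embedded compact 3-holed sphere or 1-holed torus with geodesic boundary. The embedding must be injective on the boundary too.

\begin{thm}[Luo--Tan]\label{main}
For every closed hyperbolic surface $F$ of genus $g\ge2$,
\[
\sum_P f(P)+\sum_T g(T)=8\pi^2(g-1).
\]
Here $P$ and $T$ run over the simple 3-holed spheres and 1-holed tori in $F$, and $f(P)$ and $g(T)$ are given by \eqref{f} and \eqref{g}.
\end{thm}

\noindent Remarks:
\begin{enumerate}
\item The functions $f$ and $g$ are exactly those of \cite{LT}.
\item We use the ergodicity of the geodesic flow and textbook facts about 3-holed spheres and convex cores. We do not use any result of \cite{LT}, Bridgeman's volume formula, or the pentagon relation.
\item The same method reduces $f$ to six dilogarithms. This is done in the appendix, which is not needed for the theorem.
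\end{enumerate}

\subsection{Idea of the proof}
Mark the midpoint of every simple loop along a geodesic. Two consecutive loops lie in exactly one simple subsurface $\Sigma$, and we assign to $\Sigma$ the tangent vectors between their marks. This is the decomposition of Luo and Tan, described one geodesic at a time. The use of convex cores, the role of the midpoint, and the idea of measuring the vectors \emph{not} assigned to $\Sigma$ are also theirs. The simplification lies in the two steps that follow.

The first step is to locate the first mark of a geodesic entering a 3-holed sphere. We prove only the easy implication: the first loop confines the forward endpoint of the geodesic to a certain arc at infinity. The arcs that arise are those familiar from \cite{Mc,Mi}, and their disjointness gives the converse. So we never have to prove that a given arc or loop is simple. This replaces \cite[\S\S4.1--4.4]{LT}.

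The second step is to integrate the distance from the boundary to the first mark. Both ends of this segment are averages of feet of perpendiculars dropped from ideal points. A reflection shows that the two endpoints of an arc are interchangeable in such an integral. Every volume we need then reduces to the integral that defines Rogers' dilogarithm. This replaces \cite[\S\S5.1--5.2]{LT} and the appeal there to \cite{Br}.

\subsection{Extension to surfaces with boundary}
The proof also gives the identity of \cite{LT} for compact bordered surfaces. We do not discuss its limit at cusps.

\begin{thm}[Luo--Tan]\label{bordered}
Let $F$ be a compact connected hyperbolic surface with geodesic boundary and $\chi(F)<-1$. Then
\[
\sum_P f(P)+\sum_{\hat P}\hat f(\hat P)+\sum_{\bar P}\bar f(\bar P)+\sum_T g(T)=-4\pi^2\chi(F),
\]
where $P$, $\hat P$, $\bar P$ run over the simple 3-holed spheres with zero, one and two boundary components in $\partial F$, and $T$ over the simple 1-holed tori.
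\end{thm}

\subsection{Plan of the paper}
Section 2 recalls the functions and Section 3 sets up the decomposition. Sections 4 and 5 carry out the two steps above.

\section{The functions in the identity}

\subsection{Rogers' dilogarithm}
For $0\le x\le1$ let
\begin{equation}\label{rogers}
\L(x)=-\frac12\int_0^x\Big(\frac{\log(1-z)}{z}+\frac{\log z}{1-z}\Big)\,dz .
\end{equation}
The only functional equation we need is Euler's, $\L(x)+\L(1-x)=\pi^2/6$.

\subsection{3-holed spheres and 1-holed tori}\label{pants}
Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $P$ be a hyperbolic 3-holed sphere with boundary geodesics $L_k$ of lengths $l_k$. The \emph{seam} $M_k$ is the shortest arc from $L_i$ to $L_j$. The seams cut $P$ into two right-angled hexagons, which are mirror images. Doubling the common perpendicular of $L_k$ and $M_k$ in a hexagon gives the shortest essential arc $B_k$ from $L_k$ to itself. Let $m_k$ and $p_k$ be the lengths of $M_k$ and $B_k$. They are explicit functions of $l_1,l_2,l_3$; see \cite[Chapters 2 and 3]{Bu}.

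We use two topological facts \cite[Expos\'e 2]{FLP}. A non-contractible simple closed curve in the interior of $P$ cobounds an annulus with some $L_i$. An essential simple arc with ends on $\partial P$ is homotopic, keeping its ends on $\partial P$, to some $M_k$ or $B_k$.

Let $T$ be a hyperbolic 1-holed torus with boundary geodesic $C$. Cutting $T$ along an interior simple closed geodesic $A$ gives a 3-holed sphere $P_A$, which we label so that $L_1=C$. Write $l_A=l_2=l_3$, $m_A=m_2=m_3$ and $p_A=p_1$.

\subsection{The summands}
With $x=e^{-l}$ and $y=\tanh^2(m/2)$, the \emph{lasso function} of \cite{LT} is
\[
La(l,m)=\L(y)-\L\Big(\frac{1-x}{1-xy}\Big)+\L\Big(\frac{1-y}{1-xy}\Big).
\]
Put $e_k(P)=\L(\sech^2\frac{p_k}2)+La(l_i,m_j)+La(l_j,m_i)$. Then
\begin{align}
f(P)&=4\pi^2-8\sum_{k=1}^3\Big(\L\big(\sech^2\tfrac{m_k}2\big)+e_k(P)\Big),\label{f}\\
g(T)&=4\pi^2-8\sum_A e_1(P_A)
=4\pi^2-8\sum_A\Big(\L\big(\sech^2\tfrac{p_A}2\big)+2La(l_A,m_A)\Big),\label{g}
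\end{align}
where $A$ runs over the interior simple closed geodesics of $T$. If $P\cap\partial F=L_1$, put $\hat f=f+8e_1$. If $P\cap\partial F=L_1\cup L_2$, put $\bar f=f+8e_1+8e_2+8\L(\sech^2\frac{m_3}2)$.

\section{Decomposing the unit tangent bundle}

\subsection{Maximal segments}
We recall the basic properties of the convex core (see \cite[Chapters I.1 and I.2]{CEG}). Let $X$ be a compact connected hyperbolic surface with piecewise geodesic boundary and all angles at most $\pi$. Then $X$ contains its convex core, and the core contains every closed geodesic of $X$ and every subsurface bounded by closed geodesics. The core is empty if $X$ is a disc and is a simple closed geodesic if $X$ is an annulus. Otherwise it is a subsurface with geodesic boundary onto which $X$ deformation retracts.

Let $Y$ be a compact hyperbolic surface with geodesic boundary, possibly empty. A geodesic segment $G=\gamma[a,b]$ is \emph{maximal} if $\gamma$ maps $(a,b)$ injectively into the interior of $Y$, and both ends of $G$ lie on $\gamma(a,b)\cup\partial Y$.

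\begin{lem}\label{core}
A maximal segment $G$ lies in exactly one simple subsurface of $Y$. If $Y$ is a 1-holed torus and $G$ starts on $\partial Y$, then $G$ misses exactly one interior simple closed geodesic.
\end{lem}

\begin{proof}
Cut $Y$ along $G$ to get a possibly disconnected surface $X$. The graph $G\cup\partial Y$ has Euler characteristic $-1$, so $\chi(X)=\chi(Y)+1$. Each end of $G$ abuts transversally on a geodesic. Hence all angles of $X$ are at most $\pi$, and every boundary curve of $X$ that meets $G$ has a corner. A closed geodesic of $X$ cannot touch such a curve, since it would have to follow it into the corner. So the cores of the components of $X$ miss $G$.

Let $K$ be the union of the 2-dimensional cores and let $\Sigma\supset G$ be the closure of $Y-K$. If $d$ components of $X$ are discs, then $\chi(K)=\chi(X)-d$, so $\chi(\Sigma)=d-1$. But $\Sigma$ has geodesic boundary, so each of its components has negative Euler characteristic. Thus $d=0$, and $\Sigma$ is connected with $\chi(\Sigma)=-1$. That is, $\Sigma$ is simple.

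Suppose $G$ lies in a simple subsurface $\Sigma'$. Every point of $G$ in the interior of $Y$ is on $\gamma(a,b)$, so $G$ cannot meet the frontier of $\Sigma'$ without crossing it. Hence the closure of $Y-\Sigma'$ misses $G$, and so lies in $K$. Thus $\Sigma\subset\Sigma'$. Both have area $2\pi$, so they are equal.

In the last case of the lemma $\Sigma=Y$, so all components of $X$ are annuli. Their cores are disjoint, and are exactly the simple closed geodesics missing $G$. None of them is $\partial Y$. Any two interior simple closed geodesics of a 1-holed torus meet, so there is exactly one core.
\end{proof}

\subsection{Loops and marks}\label{marks}
Geodesics are oriented and have unit speed. A \emph{loop} of a non-closed geodesic $\gamma$ is an interval $[a,b]$, with $a<b$ and $\gamma(a)=\gamma(b)$, that contains no smaller such interval. Its \emph{mark} is the time $(a+b)/2$. A bounded piece of $\gamma$ has finitely many self-intersections, so $\gamma$ is injective on any interval containing no loop. No loop contains another, so left ends, right ends and marks all put the loops in the same order.

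Let $F$ be closed and let $\mu$ be the Liouville measure on its unit tangent bundle $S(F)$, of total mass $2\pi\operatorname{Area}(F)=8\pi^2(g-1)$. By ergodicity, almost every orbit of the geodesic flow is dense in both directions, and we discard the others. Every ray of a remaining geodesic crosses itself and every closed geodesic.

A \emph{chord} of a surface $\Sigma$ is an open geodesic segment in its interior with both ends on $\partial\Sigma$. For a simple $\Sigma\subset F$, almost every vector of $S(\Sigma)$ is tangent to a chord. The marks of a chord are those of the loops it contains. Let $W(\Sigma)$ be the set of vectors tangent to a chord of $\Sigma$ between its first and last marks. Chords with fewer than two marks contribute nothing.

\begin{prop}\label{decomp}
$\mu(S(F))=\sum_\Sigma\mu(W(\Sigma))$, summed over all simple $\Sigma\subset F$.
\end{prop}

\begin{proof}
List the loops of a geodesic $\gamma$ in order as $[a_n,b_n]$, $n\in\mathbb Z$. Their marks $c_n$ cut $\mathbb R$ into intervals. Since $(a_n,b_{n+1})$ contains no loop, $G_n=\gamma[a_n,b_{n+1}]$ is a maximal segment. For $c_n<t<c_{n+1}$, we have $\gamma'(t)\in W(\Sigma)$ exactly when loops $n$ and $n+1$ lie in one chord of $\Sigma$, that is, when $G_n\subset\Sigma$. By Lemma \ref{core} this holds for exactly one $\Sigma$.
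\end{proof}

Let $V(\Sigma)=S(\Sigma)-W(\Sigma)$. Then $\mu(W(\Sigma))=4\pi^2-\mu(V(\Sigma))$, and it remains to find $\mu(V(\Sigma))$.

\section{Identifying the complementary sets}

\subsection{Coordinates}
We use the upper half-plane. For arcs $I=(z_1,z_2)$ and $I'=(z_3,z_4)$ of $\partial\HH$ with disjoint closures, put
\begin{equation}\label{cr}
[I,I']=\frac{(z_2-z_1)(z_4-z_3)}{(z_3-z_1)(z_4-z_2)}=\sech^2\frac\delta2 ,
\end{equation}
where $\delta$ is the distance between the geodesics spanning $I$ and $I'$.

On the geodesic from $\xi$ to $\eta$, let $t_\alpha$ be the time of the foot of the perpendicular from a third ideal point $\alpha$. Sending $\xi,\eta$ to $0,\infty$ shows that, for a suitable origin of time,
\[
t_\alpha=\log\Big|\frac{\alpha-\xi}{\alpha-\eta}\Big|,\qquad t_\infty=0 .
\]
It also shows that a crossing geodesic with ends $\alpha,\beta$ is met at time $\frac12(t_\alpha+t_\beta)$.

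The universal cover of a 3-holed sphere $P$ is a convex subset of $\HH$ tiled by hexagons. Call its boundary geodesics \emph{sides}, and write $\hat E$ for the open arc of $\partial\HH$ cut off by a side $E$.

Fix a side $E$ over $L_k$. The lifted seams leaving $E$ end on sides $N_n$, $n\in\mathbb Z$, numbered in order and lying alternately over $L_i$ and $L_j$. Let $E_n$ be the mirror image of $E$ in the seam joining $N_n$ to $N_{n+1}$. The lifts of $B_k$ leaving $E$ end on the sides $E_n$. Denoting the open arcs in between by $J_n^\pm$, we get a sequence of adjacent, \emph{pairwise disjoint} arcs
\begin{equation}\label{arcs}
\dots,\ \hat E_{n-1},\ J_n^-,\ \hat N_n,\ J_n^+,\ \hat E_n,\ J_{n+1}^-,\ \hat N_{n+1},\ \dots
\end{equation}
A generator of the stabilizer of $E$ in the deck group shifts $n$ by $2$.

Let $h$ be one of the two generators of the stabilizer of $N=N_n$. It is the reflection in the seam from $N$ to $E$, followed by the reflection in the seam from $N$ to $N_{n\pm1}$. So $hE$ is $E_n$ or $E_{n-1}$, and the arc $J$ between $\hat N$ and $h\hat E$ is $J_n^+$ or $J_n^-$. Thus the pairs $(N,h)$ correspond bijectively to the arcs $J_n^\pm$. Say $N$ lies over $L_i$, so that it is at distance $m_j$ from $E$. Put $x=e^{-l_i}$ and $y=\tanh^2(m_j/2)$. By \eqref{cr}, an isometry of $\HH$, possibly reversing orientation, brings $(N,h)$ to the \emph{normal form}
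\begin{equation}\label{normal}
h(z)=xz,\quad \hat N=(-\infty,0),\quad J=(0,xy),\quad h\hat E=(xy,x),\quad \hat E=(y,1).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\draw (-1.3,0)--(9.6,0);
\draw (0,0)--(0,3.9) node[left]{$N$};
\draw (9,0) arc (0:180:1.5); \node at (8.9,1.3){$E$};
\draw (2.25,0) arc (0:180:0.375); \node at (2.4,0.55){$hE$};
\draw (7.5,0) arc (0:180:3.4);
\draw[line width=1.6pt] (7.169,1.463) arc (25.5:146:3.4);
\draw[dashed] (0,0)--(3.7,3.79);
\fill (3.201,3.279) circle (2pt) node[below right]{$\sigma(a)$};
\fill (0.8,0.82) circle (2pt) node[right]{$\sigma(b)$};
\fill (1.28,1.9) circle (2.6pt) node[above left]{mark};
\foreach \p/\t in {0/0,0.7/\eta,1.5/xy,2.25/x,6/y,7.5/\xi,9/1}
  \node[below] at (\p,0){$\t$};
\end{tikzpicture}
\caption{the normal form, with the head of a chord in bold}
\end{figure}

\subsection{Chords of a 3-holed sphere}
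Lift a chord starting on $L_k$ to a segment $\sigma$ starting on $E$. It lies on a geodesic from some $\xi\in\hat E$ to some $\eta$.

\begin{lem}\label{first}
If the chord has a first loop $[a,b]$, then $\sigma(b)=h\sigma(a)$ for one of the pairs $(N,h)$ above. In the normal form of this pair, $0<\eta<x$ and the first mark is $\frac12(t_0+t_\infty)$.
\end{lem}

\begin{proof}
The chord is injective before time $b$. So the loop traces a simple closed curve in $P$, disjoint from the \emph{stem}, the part of the chord before time $a$. A geodesic loop is not contractible, so this curve cobounds an annulus with a boundary component $L$. Let $\rho$ be any simple arc across the annulus from the end of the stem to $L$, and let $N$ be the side on which the lift of the stem followed by $\rho$ ends. The deck transformation $h$ with $\sigma(b)=h\sigma(a)$ then generates the stabilizer of $N$.

Take coordinates with $h(z)=xz$, $x<1$. The points $\sigma(a)$ and $\sigma(b)$ lie on one Euclidean ray from $0$. A geodesic other than $N$ that meets such a ray twice is a semicircle with $\xi\eta>0$. So our geodesic misses $N$, and $N\ne E$. Hence the stem lies outside the annulus, for otherwise we could take $\rho$ to be the reversed stem and get $N=E$. It follows that $L\neq L_k$ and that the stem followed by $\rho$ is a simple arc. This arc is homotopic to a seam, so $N$ is some $N_n$.

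In the normal form $\xi>0$, so $\eta>0$ and $|z|$ is monotone along the semicircle. It decreases from $\sigma(a)$ to $\sigma(b)$, so
\[
\eta<|\sigma(b)|=x|\sigma(a)|<x\xi<x .
\]
Inversion in the circle $|z|^2=\xi\eta$ reverses the semicircle and preserves the ray, so it exchanges $\sigma(a)$ and $\sigma(b)$. It also exchanges $0$ and $\infty$. Therefore $a+b=t_0+t_\infty$.
\end{proof}

\begin{prop}\label{types}
Every chord starting on $L_k$ is of exactly one of the following types.
\begin{enumerate}
\item[(M)] $\eta$ lies in some $\hat N_n$. Then the chord has no loop.
\item[(B)] $\eta$ lies in some $\hat E_n$. Then it has at most one loop.
\item[(J)] $\eta$ lies in some $J_n^\pm$. Then it has a loop, and its first mark is $\frac12(t_0+t_\infty)$ in the normal form belonging to that arc.
\end{enumerate}
\end{prop}

\begin{proof}
A chord without loops is an essential simple arc (if its two ends coincide, slide one slightly). By \S\ref{pants} it has type M or B. A chord with a loop has type B or J, by Lemma \ref{first} and \eqref{normal}; here $\eta\ne xy$, since $\eta$ lies in the open arc cut off by the exit side. As the arcs \eqref{arcs} are disjoint, this proves everything except the bound in (B).

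Let $\eta\in\hat E_n$, and let $[a,b]$ and $[a',b']$ be the first and last loops. In Lemma \ref{first} we must have $hE=E_n$, so $d(\sigma(a),E)=d(\sigma(b),E_n)$. The reversed chord is also homotopic to $B_k$, so in the same way $d(\sigma(a'),E)=d(\sigma(b'),E_n)$. Along $\sigma$ the distance to $E$ strictly increases and the distance to $E_n$ strictly decreases. So we cannot have both $a<a'$ and $b<b'$, and the two loops coincide.
\end{proof}

The \emph{head} of a chord of type J is its part before the first mark. Types M and B consist of the chords homotopic to a seam or to some $B_k$. So they are preserved by reversal, and hence so is type J. The part of a chord of type J after its last mark is therefore a reversed head. Up to a null set of tangent vectors, we conclude that
\begin{equation}\label{VP}
V(P)=\{\text{chords of type M or B}\}\sqcup\{\text{heads}\}\sqcup\{\text{reversed heads}\}.
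\end{equation}
Let $V_k(P)\subset V(P)$ consist of the chords of type B starting on $L_k$, the heads starting on $L_k$, and the reverses of these heads.

\subsection{Chords of a 1-holed torus}

\begin{prop}\label{torus}
Up to a null set, $V(T)=\bigsqcup_A V_1(P_A)$.
\end{prop}

\begin{proof}
Let $\sigma$ be a chord of $T$. Let $G$ be the maximal segment that follows $\sigma$ from its start to the end of its first loop, or to its end if it has no loop. For each $A$, the chord $\sigma$ begins with a chord $\sigma_A$ of $P_A$, and almost every chord of $P_A$ starting on $C$ arises in this way. If $G$ meets $A$, then $\sigma_A$ has no loop and ends on $A$, so it has type M. If $G$ misses $A$, then $\sigma_A$ has a loop or ends on $C$, so it has type B or J. By Lemma \ref{core}, the second case occurs for exactly one $A$.

If this $\sigma_A$ has type B, then $\sigma=\sigma_A$ has at most one mark, and all of it counts towards $V(T)$. The set of such chords is preserved by reversal. For every other $\sigma$, the part before the first mark is the head of $\sigma_A$, and the part after the last mark is the reverse of the head obtained from the reversed chord.
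\end{proof}

\section{Calculating the volumes}

\subsection{The integral}
In the coordinates $(\xi,\eta,t)$ on $S(\HH)$, the Liouville measure is $d\mu=d\nu\,dt$, where $d\nu=2\,d\xi\,d\eta/(\xi-\eta)^2$. The measure $\nu$ and the differences $t_\beta-t_\alpha$ are invariant under all isometries.

\begin{lem}\label{integral}
Let $I,I'$ be arcs with disjoint closures. For either endpoint $\alpha$ of $I$ and either endpoint $\beta$ of $I'$,
\[
\int_{I\times I'}(t_\beta-t_\alpha)\,d\nu=4\L([I,I']).
\]
\end{lem}

\begin{proof}
The integral converges absolutely, since the integrand has only logarithmic singularities. Let $\beta'$ be the other endpoint of $I'$. Fix $\xi$ and send it to $\infty$, so that $d\eta/(\xi-\eta)^2$ becomes Lebesgue measure. Then $t_\beta-t_{\beta'}=\log|\beta'-\eta|-\log|\beta-\eta|$. This is odd under reflection in the centre of $I'$, so its integral over $I'$ vanishes. Hence the choice of $\beta$ does not matter, and by symmetry neither does that of $\alpha$.

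We may therefore take $I=(0,\kappa)$, $I'=(1,\infty)$, $\alpha=0$ and $\beta=\infty$, where $\kappa=[I,I']$. Integrating by parts,
\[
\int_1^\infty\frac{\log(\eta/\xi)}{(\eta-\xi)^2}\,d\eta
=-\frac{\log\xi}{1-\xi}+\int_1^\infty\frac{d\eta}{\eta(\eta-\xi)}
=-\frac{\log\xi}{1-\xi}-\frac{\log(1-\xi)}{\xi}.
\]
This is $2\L'(\xi)$ by \eqref{rogers}. Now integrate against $2\,d\xi$ over $(0,\kappa)$.
\end{proof}

Averaging over the choices of $\alpha$ and $\beta$, we see that the segments running from one side to another at distance $\delta$ fill the volume
\begin{equation}\label{bridgeman}
4\L\big(\sech^2\tfrac\delta2\big).
\end{equation}
This recovers Bridgeman's formula \cite{Br}, of which Calegari \cite{Ca} gave a different short proof. The freedom to choose $\beta$ gives the lasso function as well.

\begin{prop}\label{lasso}
In the normal form \eqref{normal}, the heads of the chords with $(\xi,\eta)\in\hat E\times J$ fill the volume $2La(l_i,m_j)$.
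\end{prop}

\begin{proof}
Almost every such pair gives a chord. By Proposition \ref{types}, its head runs from time $s=\frac12(t_y+t_1)$ to time $\frac12(t_0+t_\infty)$. The point $0$ is an endpoint of $J$. The point $\infty$ is an endpoint of both $(-\infty,xy)$ and $(-\infty,0)$, and $J$ is the difference of these arcs. So by Lemma \ref{integral} and \eqref{cr}, twice the volume is
\begin{align*}
&\int_{\hat E\times(0,xy)}(t_0-s)\,d\nu+\int_{\hat E\times(-\infty,xy)}(t_\infty-s)\,d\nu-\int_{\hat E\times(-\infty,0)}(t_\infty-s)\,d\nu\\
&\qquad=4\L\Big(\frac{x(1-y)}{1-xy}\Big)+4\L\Big(\frac{1-y}{1-xy}\Big)-4\L(1-y).
\end{align*}
Euler's relation, applied to the first and last terms, turns this into $4La(l_i,m_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A chord of $P$ starting on $L_k$ has exactly one lift that starts on $E$ and has $\eta$ in one of the eight arcs $\hat N_n$, $\hat E_n$, $J_n^\pm$ with $n=0,1$. By \eqref{bridgeman}, the two arcs $\hat E_n$ contribute $4\L(\sech^2\frac{p_k}2)$ each. By Proposition \ref{lasso}, the heads belonging to the four arcs $J_n^\pm$ contribute $4La(l_i,m_j)+4La(l_j,m_i)$ in all, and so do their reverses. Thus
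\begin{equation}\label{Vk}
\mu(V_k(P))=8e_k(P).
\end{equation}
By \eqref{VP}, the rest of $V(P)$ consists of the chords of type M. Each seam has two orientations, so these contribute $8\sum_k\L(\sech^2\frac{m_k}2)$. Hence $\mu(W(P))=f(P)$. Proposition \ref{torus} and \eqref{Vk} give $\mu(W(T))=g(T)$. The theorem now follows from Proposition \ref{decomp}. \qed

\subsection{Surfaces with boundary}
Let $F$ be as in Theorem \ref{bordered}. By ergodicity on the double of $F$, almost every vector is tangent to a chord of $F$. Count the two ends of such a chord as loops of length zero, and so as marks. Consecutive loops still span a maximal segment. So the proof of Proposition \ref{decomp} applies, provided that an end of a chord of $\Sigma$ counts as a mark when it lies on $\partial F$.

Nothing changes if $\Sigma$ misses $\partial F$, as every $T$ does because $\chi(F)<-1$. For a 3-holed sphere, Proposition \ref{types} shows which vectors pass from $V(P)$ to $W(P)$. They are the sets $V_k(P)$ with $L_k\subset\partial F$, and the chords of type M with both ends on $\partial F$. By \eqref{Vk} and \eqref{bridgeman}, this replaces $f$ by $\hat f$ or $\bar f$, which proves Theorem \ref{bordered}. \qed

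\appendix
\section{A six-term formula for $f$}

Lemma \ref{integral} can also measure $W(P)$ directly. This gives a formula that we have not seen in the literature.

\begin{prop}
Let $u_i=e^{(l_i-l_j-l_k)/2}$ and $u_0=u_1u_2u_3$. Then
\[
f(P)=16\sum_{i=1}^3\phi_i,\qquad\text{where}\quad
\phi_i=\L\Big(\frac{1+u_0}{1+u_i}\Big)-\L\Big(\frac1{1+u_i}\Big).
\]
\end{prop}

\begin{proof}
For a side $N$, let $t_N$ be the mean of $t_\alpha$ over its two endpoints. Consider the hexagons crossed by a lifted chord that touch neither its entry side nor its exit side. They are consecutive, as the tiling is dual to a tree. In each of them the chord \emph{turns around} the side joining the two seams that it crosses. Chords of type M or B make no turn. If $\eta\in J_n^\pm$, the first turn is around $N_n$, and the first mark is $t_{N_n}$. By reversal, the last turn gives the last mark. So the length that a chord contributes to $W(P)$ is the telescoping sum of $t_{N'}-t_N$ over consecutive turns around sides $N\ne N'$.

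Two such turns occur in hexagons that share the seam from $N$ to $N'$. Let $R$ and $R'$ be the third sides touched by the first and second hexagon. The two turns occur exactly when $\xi$ lies in the arc $I$ between $\hat N$ and $\hat R$, and $\eta$ lies in the arc $I'$ between $\hat N'$ and $\hat R'$. Modulo the deck group there are four such rectangles $I\times I'$ for each seam. Thus $f(P)$ is the sum of twelve integrals $\int_{I\times I'}(t_{N'}-t_N)\,d\nu$.

Let $N,N'$ lie over $L_i,L_j$. Call their endpoints $\alpha,\alpha_0$ and $\beta,\beta_0$, where $\alpha\in\partial I$ and $\beta\in\partial I'$. Put $y_k=\tanh^2(m_k/2)$. The cosine rule for right-angled hexagons reads
\[
y_k=\frac{u_k(1+u_i)(1+u_j)}{(1+u_0)(1+u_k)}
\]
(see also \cite[\S2]{DPT}). Take coordinates with $\hat N=(-\infty,0)$, $\alpha=0$ and $I'=(r,1)$. Then $\hat N'=(y_kr,r)$, $\hat R'=(1,1/y_j)$ and $I=(0,e^{-l_i})$. The seams from $N$ to $N'$ and $R'$ start at heights $r\sqrt{y_k}$ and $1/\sqrt{y_j}$, a distance $l_i/2$ apart. Hence $r^2y_jy_k=e^{-l_i}=u_ju_k$, and $r=(1+u_0)/(1+u_i)$. Writing $I$ as the difference of $(-\infty,e^{-l_i})$ and $(-\infty,0)$, we get from Lemma \ref{integral} and Euler's relation
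\[
\int_{I\times I'}(t_\beta-t_{\alpha_0})\,d\nu=4\L\Big(\frac{1-r}{1-e^{-l_i}}\Big)-4\L(1-r)=4\phi_i .
\]
By symmetry, $t_{\beta_0}-t_\alpha$ has integral $4\phi_j$. The mean of these two functions is $t_{N'}-t_N$, so the rectangle contributes $2\phi_i+2\phi_j$. Summing over the twelve rectangles gives the result.
\end{proof}

\end{document}
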